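\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^n}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Anisotropic Orlicz--Sobolev embeddings]{Optimal targets in fully anisotropic Orlicz--Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $n$-dimensional Young function $\Phi$, we characterise the Orlicz spaces, and more generally the rearrangement-invariant spaces, into which the homogeneous anisotropic Sobolev space built on $\Phi$ embeds on $\Rn$. An optimal Orlicz target exists as soon as there is any Orlicz target, and it is determined by a one-dimensional inequality. It agrees with the target given by Cianchi's Sobolev conjugate if $\Phi$ is doubling, but it can be strictly smaller otherwise. In particular, we obtain a necessary and sufficient condition for the embedding into $L^\infty$.
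\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Phi\colon\Rn\to[0,\infty]$ be an $n$-dimensional Young function. Thus $\Phi$ is even and convex, but it may grow at unrelated rates in different directions. We consider the Sobolev inequality
\begin{equation}\label{eq:sob}
 \|u\|_{L^B(\Rn)}\le C\|\nabla u\|_{L^\Phi(\Rn)}
\end{equation}
for weakly differentiable functions $u$ that vanish at infinity.

We have two aims. The first is to decide for which Young functions $B$ inequality \eqref{eq:sob} holds. The second is to find the optimal Orlicz target, that is, a space $L^B(\Rn)$ which satisfies \eqref{eq:sob} and embeds into every other Orlicz space that does.

For radial $\Phi$, both problems were solved by Cianchi \cite{Cia96}. The anisotropic theory includes the theorem of Troisi \cite{Tro}, by which $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ admits the target $L^{np/(n-p)}(\Rn)$ if the harmonic mean $p$ of the exponents is less than $n$. General convex functions of the gradient were studied by Trudinger \cite{Tru} and Klimov \cite{Kli}. The strongest general result known to us is the inequality of Cianchi \cite{Cia00}, with a rearrangement-invariant refinement in \cite{Cia04}. It gives \eqref{eq:sob} with $B=\Phi_n$, the Sobolev conjugate of the radial function whose sublevel sets have the same volumes as those of $\Phi$. This inequality is a basic tool for anisotropic elliptic equations, see for instance \cite{ACCZ,BC}. To our knowledge, the optimal target for a general $\Phi$ has not been identified.

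It turns out that the volumes of the sublevel sets do not determine it. Let $n=3$ and suppose that $\Phi$ is equivalent to $|\xi|$ near zero and to
\[
 |\xi'|^2\log^\alpha(e+|\xi'|)+e^{|\xi_3|},\qquad \xi'=(\xi_1,\xi_2),
\]
near infinity. Then, near infinity, $\Phi_n$ and the optimal Young function correspond to the spaces
\begin{equation}\label{eq:intro}
 \begin{cases}
 \exp L^{\frac{3}{3-\alpha}},&\alpha<3,\\
 \exp\exp L^{\frac32},&\alpha=3,\\
 L^\infty,&\alpha>3,
 \end{cases}
 \qquad\text{and}\qquad
 \begin{cases}
 \exp L^{\frac{3}{2-\alpha}},&\alpha<2,\\
 \exp\exp L^{\frac32},&\alpha=2,\\
 L^\infty,&\alpha>2,
 \end{cases}
\end{equation}
respectively; see Example~\ref{ex:exp}. For $2<\alpha\le3$, the functions in question are bounded although the Sobolev conjugate does not detect it.

We follow the scheme that Musil \cite{Mus} used for the fractional maximal operator. The $n$-dimensional inequality is reduced to an equivalent one-dimensional inequality, the candidate for the optimal Young function is read off from the latter, and a scaling argument passes between the norm and the integral forms. Our reduction principle is Theorem~\ref{thm:red}. The one-dimensional inequality involves the volumes of Minkowski sums of the polars of the sublevel sets of $\Phi$. For $\Phi(\xi)=\sum_iA_i(|\xi_i|)$, it is an inequality for a product of $n$ discrete Hardy operators. Theorem~\ref{thm:opt} then gives the optimal Orlicz target for every $\Phi$, with no growth or structure condition. In contrast with the situation in \cite{Mus}, an optimal target exists whenever some target does. Theorem~\ref{thm:comp} shows that $\Phi_n$ is optimal for every doubling $\Phi$. We work on $\Rn$; embeddings on a fixed bounded domain, where smaller targets may be available, are not considered.

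The reduction cannot come from symmetrization, which forgets the shape of the sublevel sets. Instead, we average $u$ over a growing ellipsoid, and steer the ellipsoid so that it does not return to places it has left. Estimating a function along a diffuse family of curves is a classical idea, see Fuglede \cite{Fug} and Semmes \cite{Sem}. The work here lies in constructing a family adapted to $\Phi$. We also use the truncation method of Maz'ya \cite{Maz}.

Section~\ref{sec:back} fixes the notation. The results and examples are in Section~\ref{sec:main}, and the proofs are in Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

A Young function is a convex, left-continuous function $B\colon[0,\infty)\to[0,\infty]$ with $B(0)=0$ which is not constant on $(0,\infty)$. Its generalized inverse is $B^{-1}(y)=\sup\{t:B(t)\le y\}$, so that $B(t)\le y$ if and only if $t\le B^{-1}(y)$. We say that $A$ dominates $B$ if $B(t)\le A(ct)$ for some $c>0$ and all $t\ge0$. This is the same as $A^{-1}\le cB^{-1}$ on $(0,\infty)$. Two functions are equivalent if each dominates the other. Equivalence near zero or near infinity is understood accordingly.

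We put $n'=n/(n-1)$. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to positive multiplicative constants.

\subsection{Anisotropic Young functions}
An $n$-dimensional Young function is an even, convex, lower semicontinuous function $\Phi\colon\Rn\to[0,\infty]$ which vanishes at $0$, is finite near $0$ and tends to infinity at infinity. For $s>0$, the set $D_s=\{\Phi\le s\}$ is a symmetric convex body. Its polar and the support function of the polar are
\[
 P_s=\{x\in\Rn: x\cdot\xi\le1\text{ for all }\xi\in D_s\},
 \qquad h_s(\xi)=\max_{x\in P_s}x\cdot\xi .
\]
Thus $h_s$ is the norm with unit ball $D_s$. The convexity of $\Phi$ gives
\begin{equation}\label{eq:nested}
 P_{s'}\subset P_s\subset\frac{s'}{s}P_{s'}\quad\text{for $0<s\le s'$}
\end{equation}
and
\begin{equation}\label{eq:gauge}
 h_s(\xi)\le\max\{1,\Phi(\xi)/s\}\quad\text{for $\xi\in\Rn$}.
\end{equation}
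Sums of sets are Minkowski sums, and the support function of a sum is the sum of the support functions. By John's theorem, for each $s$ we may fix a quadratic form $q_s$ such that
\begin{equation}\label{eq:john}
 q_s\le h_s^2\le nq_s .
\end{equation}
In particular, $|D_s||P_s|\simeq1$. We refer to \cite{Sch} for these facts. Quadratic forms are identified with symmetric matrices.

\subsection{Function spaces}
The Orlicz space $L^B(\Rn)$ carries the Luxemburg norm, and $L^A(\Rn)\to L^B(\Rn)$ if and only if $A$ dominates $B$. For a vector field $F$, we set
\[
 \|F\|_{L^\Phi(\Rn)}=\inf\Bigl\{\lambda>0:\int_{\Rn}\Phi(F/\lambda)\,\d x\le1\Bigr\}.
\]
This norm is at most one if and only if $\int\Phi(F)\le1$. The homogeneous space $V^{1,\Phi}(\Rn)$ consists of all $u\in W^{1,1}_{\rm loc}(\Rn)$ such that $\|\nabla u\|_{L^\Phi(\Rn)}<\infty$ and $|\{|u|>\lambda\}|<\infty$ for every $\lambda>0$. For $\mu>0$, the function
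\begin{equation}\label{eq:scale}
 v(x)=\mu^{-1/n}u(\mu^{1/n}x)\quad\text{satisfies}\quad
 \int_{\Rn}\Phi(\nabla v)\,\d x=\frac1\mu\int_{\Rn}\Phi(\nabla u)\,\d x .
\end{equation}

Rearrangement-invariant spaces are understood as in \cite{BS}; in particular, they have the Fatou property. For such a space we write $\|u\|_{X(\Rn)}=\|u^*\|_{X(0,\infty)}$, where $u^*$ is the nonincreasing rearrangement of $u$.

\section{Main results}\label{sec:main}

Throughout, $n\ge2$ and $\Phi$ is an $n$-dimensional Young function. We first construct the functions that appear in the statements.

Let $\mathcal A$ be the set of finitely supported sequences $a=(a_k)_{k\in\Z}$ of nonnegative numbers. For $r>0$, let $\mathcal A_r$ consist of those $a\in\mathcal A$ with $a_k=0$ whenever $2^k>r$. Put
\begin{equation}\label{eq:W}
 W(a)=\sum_{m\in\Z}2^m\Bigl|\sum_{k\ge m}a_kP_{2^k}\Bigr| .
\end{equation}
This functional is nondecreasing in each $a_k$ and homogeneous of degree $n$. Let $\Lambda(r)\in(0,\infty]$ be the best constant in the inequality
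\begin{equation}\label{eq:Lambda}
 \sum_ka_k\le\Lambda(r)\,W(a)^{1/n},\qquad a\in\mathcal A_r .
\end{equation}
If
\begin{equation}\label{eq:finite}
 \Lambda(1)<\infty,
\end{equation}
we define
\begin{equation}\label{eq:star}
 \Phi_*(t)=\sup_{r>0}\,r\Bigl(\frac{t}{\Lambda(r)}-1\Bigr)_+\quad\text{for $t\ge0$}.
\end{equation}

\begin{remark}
The function $\Lambda$ is nondecreasing. If $a\in\mathcal A_{2r}$ and $a'_k=a_{k+1}$, then $a'\in\mathcal A_r$, and $W(a')\le2^{n-1}W(a)$ by \eqref{eq:nested}. Hence
\begin{equation}\label{eq:doubling}
 \Lambda(2r)\le2^{1/n'}\Lambda(r).
\end{equation}
Under \eqref{eq:finite}, $\Lambda$ is therefore finite everywhere, and $\Lambda(y)\le2(y/r)\Lambda(r)$ for $r\le y$. Now $\Phi_*$ is a supremum of continuous convex functions, and $\Phi_*^{-1}(y)=\inf_{r>0}\Lambda(r)(1+y/r)$. It follows that $\Phi_*$ is a Young function and
\begin{equation}\label{eq:inverse}
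 \tfrac12\Lambda(y)\le\Phi_*^{-1}(y)\le2\Lambda(y)\quad\text{for $y>0$}.
\end{equation}
\end{remark}

\begin{theorem}[Reduction principle]\label{thm:red}
Let $B$ be a Young function. The following conditions are equivalent.
\begin{enumerate}
\item There is $C_1>0$ such that
\[
 \|u\|_{L^B(\Rn)}\le C_1\|\nabla u\|_{L^\Phi(\Rn)}\quad\text{for every $u\in V^{1,\Phi}(\Rn)$}.
\]
\item There is $C_2>0$ such that
\[
 \int_{\Rn}B\Bigl(\frac{|u|}{C_2\,\mu^{1/n}}\Bigr)\d x\le\mu
\]
whenever $u\in V^{1,\Phi}(\Rn)$, $\mu>0$ and $\int_{\Rn}\Phi(\nabla u)\,\d x\le\mu$.
\item There is $C_3>0$ such that
\[
 \sum_ka_k\le C_3B^{-1}(r)\,W(a)^{1/n}\quad\text{for every $r>0$ and $a\in\mathcal A_r$}.
\]
\item Condition \eqref{eq:finite} holds and there is $C_4>0$ such that $B(t)\le\Phi_*(C_4t)$ for $t\ge0$.
\end{enumerate}
The best constants are comparable, with factors depending only on $n$.
\end{theorem}

Condition (iv) separates the roles of $\Phi$ and $B$, and so it answers the question of optimality.

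\begin{theorem}[Optimal Orlicz target]\label{thm:opt}
If \eqref{eq:finite} holds, then
\begin{equation}\label{eq:opt}
 \|u\|_{L^{\Phi_*}(\Rn)}\le C\|\nabla u\|_{L^\Phi(\Rn)}\quad\text{for every $u\in V^{1,\Phi}(\Rn)$},
\end{equation}
where $C$ depends only on $n$, and $L^{\Phi_*}(\Rn)$ is the optimal Orlicz target. If \eqref{eq:finite} fails, then \eqref{eq:sob} holds for no Young function $B$.
\end{theorem}

Let us compare $\Phi_*$ with the Sobolev conjugate of \cite{Cia00}. Let $\Phi_\circ$ be the Young function for which the ball $\{\xi:\Phi_\circ(|\xi|)\le s\}$ has volume $|D_s|$ for every $s>0$. Up to equivalence, $\Phi_n$ is given by
\[
 \Phi_n^{-1}(r)=\biggl(\int_0^{\Phi_\circ^{-1}(r)}\Bigl(\frac{t}{\Phi_\circ(t)}\Bigr)^{\frac1{n-1}}\d t\biggr)^{1/n'},
\]
provided that the integral converges. By Fubini's theorem, the integral is a constant multiple of $\int_0^\infty(\Phi_\circ^{-1}(\min\{s,r\})/s)^{n'}\,\d s$. Since $|D_s||P_s|\simeq1$, we get
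\begin{equation}\label{eq:circ}
 \Phi_n^{-1}(r)\simeq\Lambda_\circ(r),\quad\text{where}\quad
 \Lambda_\circ(r)=\biggl(\sum_{2^k\le r}\bigl(2^k|P_{2^k}|\bigr)^{-\frac1{n-1}}\biggr)^{1/n'}.
\end{equation}
This is the constant that \eqref{eq:Lambda} would give if we kept only the term $k=m$ in each Minkowski sum in \eqref{eq:W}.

\begin{theorem}[Comparison with the Sobolev conjugate]\label{thm:comp}
For every $\Phi$ we have $\Lambda\le\Lambda_\circ$. If there is $c\ge2$ such that
\begin{equation}\label{eq:delta2}
 \Phi(2\xi)\le c\,\Phi(\xi)\quad\text{for every $\xi\in\Rn$},
\end{equation}
then $\Lambda\simeq\Lambda_\circ$, with constants depending on $n$ and $c$. In this case $L^{\Phi_n}(\Rn)$ is the optimal Orlicz target if $\Lambda_\circ$ is finite, and there is no Orlicz target otherwise.
\end{theorem}

\begin{example}\label{ex:ortho}
Let $\Phi(\xi)=\sum_{i=1}^nA_i(|\xi_i|)$, where the $A_i$ are Young functions. Up to dilations depending only on $n$, the body $P_s$ is the box with half-sides $1/A_i^{-1}(s)$. Therefore
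\[
 W(a)\simeq\sum_{m\in\Z}2^m\prod_{i=1}^n\sum_{k\ge m}\frac{a_k}{A_i^{-1}(2^k)} .
\]
\end{example}

\begin{example}\label{ex:exp}
Let $1\le d<n$, $\beta>0$ and $\alpha\in\R$, with $\alpha\ge0$ if $d=1$. In Example~\ref{ex:ortho}, let every $A_i$ be equivalent to $t$ near zero, and let
\[
 A_i(t)\text{ be equivalent to }
 \begin{cases}t^d(\log t)^\alpha,&i\le d,\\ \exp(t^\beta),&i>d,\end{cases}
\]
near infinity. Then $\Lambda(1)\le\Lambda_\circ(1)<\infty$. Set $\theta=d-1-\alpha+(n-d)/\beta$. We claim that, for large $N$,
\begin{equation}\label{eq:exLambda}
 \Lambda(2^N)\simeq
 \begin{cases}N^{\theta/n},&\theta>0,\\ (\log N)^{1/n'},&\theta=0,\\ 1,&\theta<0.\end{cases}
\end{equation}
The indices $k\le0$ contribute at most $\Lambda(1)$, so we may consider sequences supported in $1\le k\le N$. For these,
\[
 W(a)\simeq\sum_{m=1}^N\Bigl(\sum_{k\ge m}a_k2^{\frac{m-k}{d}}k^{\frac\alpha d}\Bigr)^d\Bigl(\sum_{k\ge m}a_kk^{-\frac1\beta}\Bigr)^{n-d}.
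\]
Let $\sigma_j$ be the sum of $a_k$ over the block $2^j\le k<2^{j+1}$. Consider those $m$ in the block for which $\sum_{m\le k<2^{j+1}}a_k\ge\sigma_j/2$. The corresponding $a_m$ have sum at least $\sigma_j/2$. By H\"older's inequality, their $d$-th powers have sum at least $2^{j(1-d)}(\sigma_j/2)^d$. Hence $\sum_j2^{-j\theta}\sigma_j^n\lesssim W(a)$, and H\"older's inequality gives the upper bounds in \eqref{eq:exLambda}. For the lower bound when $\theta>0$, take $a_k=1$ for $N/2<k\le N$, so that $W(a)\lesssim N^{n-\theta}$. When $\theta=0$, take $a_k=1/k$ for $1\le k\le N$, so that $W(a)\lesssim\log N$. The lower bound for $\theta<0$ is trivial.

By \eqref{eq:inverse},
\[
 \Phi_*(t)\text{ is equivalent to }
 \begin{cases}\exp(t^{n/\theta}),&\theta>0,\\ \exp\exp(t^{n'}),&\theta=0,\\ \infty,&\theta<0,\end{cases}
\]
near infinity. On the other hand, $2^k|P_{2^k}|\simeq k^{\alpha-(n-d)/\beta}$ for $k\ge1$. So, by \eqref{eq:circ}, $\Phi_n$ has the same form with $\theta+n-d$ in place of $\theta$. The target $L^{\Phi_n}(\Rn)$ thus fails to be optimal whenever $\theta\ge d-n$. The choice $n=3$, $d=2$, $\beta=1$ gives \eqref{eq:intro}.
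\end{example}

The function $\Lambda$ also determines all rearrangement-invariant targets.

\begin{theorem}[Rearrangement-invariant targets]\label{thm:ri}
Let $X$ be a rearrangement-invariant space. The inequality
\begin{equation}\label{eq:X}
 \|u\|_{X(\Rn)}\le C\|\nabla u\|_{L^\Phi(\Rn)},\qquad u\in V^{1,\Phi}(\Rn),
\end{equation}
holds for some $C$ if and only if \eqref{eq:finite} holds and there is $C'$ such that
\begin{equation}\label{eq:Xcond}
 \Bigl\|\max_j\,\mu_j^{1/n}\Lambda(\mu_j/t_j)\chi_{(0,t_j)}\Bigr\|_{X(0,\infty)}\le C'
\end{equation}
for all finite families of positive numbers $t_j$, $\mu_j$ with $\sum_j\mu_j\le1$.
\end{theorem}

We close with the target $L^\infty$. The second part of the statement depends only on the behaviour of $\Phi$ near infinity.

\begin{corollary}[Boundedness]\label{cor:bdd}
Consider the inequalities
\begin{equation}\label{eq:bdd}
 \|u\|_{L^\infty(\Rn)}\le C\|\nabla u\|_{L^\Phi(\Rn)}
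 \qquad\text{and}\qquad \sum_ka_k\le C'\,W(a)^{1/n}.
\end{equation}
\begin{enumerate}
\item The first holds for some $C$ and all $u\in V^{1,\Phi}(\Rn)$ if and only if the second holds for some $C'$ and all $a\in\mathcal A$.
\item The first holds for some $C$ and all $u\in V^{1,\Phi}(\Rn)$ with $|\{u\ne0\}|\le1$ if and only if the second holds for some $C'$ and all $a\in\mathcal A$ supported in $\{k\ge0\}$.
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}

If $a_m=0$, then the Minkowski sums in \eqref{eq:W} with indices $m$ and $m+1$ coincide. Summing a geometric series, we find that
\begin{equation}\label{eq:Wsupp}
 W(a)\le2\sum_{m:\,a_m>0}2^m\Bigl|\sum_{k\ge m}a_kP_{2^k}\Bigr| .
\end{equation}

It is convenient to build the Minkowski sums continuously. By a \emph{schedule} we mean a nonincreasing, right-continuous step function $s\colon[0,T)\to\{2^k:k\in\Z\}$ with finitely many steps. For $0\le\tau\le T$, let
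\begin{equation}\label{eq:HQ}
 H_\tau=\int_0^\tau h_{s(\sigma)}\,\d\sigma,\qquad
 Q_\tau=2\int_0^\tau(\tau-\sigma)\,q_{s(\sigma)}\,\d\sigma .
\end{equation}
Let $K(\tau)$ be the convex set with support function $H_\tau$, and let $E(\tau)$ be the ellipsoid with support function $Q_\tau^{1/2}$. The sets $K(\tau)$ will be level sets of test functions. The ellipsoids will serve for averaging.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item For every $a\in\mathcal A$ there is a Lipschitz function $u\ge0$, supported in $\sum_ka_kP_{2^k}$, such that $u(0)=\sum_ka_k$ and $\int\Phi(\nabla u)\le W(a)$.
\item If $r>0$ and $0<\lambda<2^{-n-1}\Lambda(r)$, then there is a compactly supported Lipschitz function $u\ge0$ such that $\int\Phi(\nabla u)\le1$ and $|\{u\ge\lambda\}|\ge1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $K_m=\sum_{k\ge m}a_kP_{2^k}$. Let $\operatorname{dist}_m$ denote the distance in the norm with unit ball $P_{2^m}$, and set
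\[
 u(x)=\sum_m\bigl(a_m-\operatorname{dist}_m(x,K_{m+1})\bigr)_+ .
\]
The $m$-th term equals $a_m$ on $K_{m+1}$ and vanishes outside $K_m$. It is $1$-Lipschitz in that norm, so its gradient belongs to $D_{2^m}$ almost everywhere. The sets $K_m\setminus K_{m+1}$ are disjoint, whence $\int\Phi(\nabla u)\le\sum_m2^m|K_m|=W(a)$.

(ii) Let $\varrho=2^{-n}r$. By \eqref{eq:doubling}, $\Lambda(\varrho)>4\lambda$. Choose $a\in\mathcal A_\varrho$ with $W(a)\le1$ and $T=\sum_ka_k>4\lambda$. Consider the schedule which takes the value $2^k$ on an interval of length $a_k$. The function from (i) is at least $T/2$ on $K(T/2)$, so we are done if $|K(T/2)|\ge1/\varrho$.

Suppose that $|K(T/2)|<1/\varrho$. Since $K(T/2)\supset(T/2)P_\varrho$, there is $c>T/2$ with $c^n|P_\varrho|=1/\varrho$. Take $u(x)=(c-\|x\|)_+$, where the norm has unit ball $P_\varrho$. Then $\int\Phi(\nabla u)\le\varrho\,c^n|P_\varrho|=1$. Moreover, $u\ge c/2>\lambda$ on $(c/2)P_\varrho$, a set of measure $1/r$.
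\end{proof}

We next compare $K(\tau)$ with $E(\tau)$. By \eqref{eq:nested}, $h_{s(\sigma)}$ is nondecreasing in $\sigma$. Together with \eqref{eq:john}, this gives
\[
 Q_\tau\le2\int_0^\tau h_{s(\sigma)}\int_\sigma^\tau h_{s(\sigma')}\,\d\sigma'\,\d\sigma=H_\tau^2,
\]
so $E(\tau)\subset K(\tau)$. It also gives
\begin{equation}\label{eq:Qgrow}
 Q_{\tau+r}\ge Q_\tau+\frac{r^2}{n}\,h_{s(\tau)}^2\quad\text{for $0\le\tau<\tau+r\le T$}.
\end{equation}
For $\tau>0$, let
\[
 \rho(\tau)=\sup_{\xi\ne0}\frac{H_\tau(\xi)}{Q_\tau(\xi)^{1/2}},
\]
the least number with $K(\tau)\subset\rho(\tau)E(\tau)$. The next lemma bounds this ratio on average.

\begin{lemma}\label{lem:average}
For every schedule, $\int_0^T\rho(\tau)\,\d\tau\le4n^2T$.
\end{lemma}

\begin{proof}
For $0<\sigma<\tau<T$, put $\gamma(\sigma,\tau)=\sup_{\xi\ne0}h_{s(\sigma)}(\xi)/Q_\tau(\xi)^{1/2}$. Then $\rho(\tau)\le\int_0^\tau\gamma(\sigma,\tau)\,\d\sigma$. Substituting $\sigma=y-r$ and $\tau=y+r$, we get
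\begin{equation}\label{eq:midpoint}
 \int_0^T\rho(\tau)\,\d\tau\le2\int_0^T\int_0^{\min\{y,T-y\}}\gamma(y-r,y+r)\,\d r\,\d y .
\end{equation}
Fix $y$. Choose a basis $e_1,\dots,e_n$ and numbers $p_i>0$ such that
\[
 Q_y(\xi)=\sum_i\xi_i^2\quad\text{and}\quad q_{s(y)}(\xi)=\sum_ip_i^2\xi_i^2
 \quad\text{for $\xi=\sum_i\xi_ie_i$}.
\]
We have $h_{s(y-r)}^2\le h_{s(y)}^2\le nq_{s(y)}$, and $r^2h_{s(y-r)}^2\le nQ_y$ by \eqref{eq:Qgrow}. Apply these bounds to each $e_i$ and use the triangle inequality to obtain
\[
 h_{s(y-r)}(\xi)\le\sqrt n\sum_i|\xi_i|\min\{p_i,1/r\}.
\]
Again by \eqref{eq:Qgrow}, $Q_{y+r}\ge Q_y+r^2q_{s(y)}/n$. Hence, for each $i$,
\[
 Q_{y+r}(\xi)^{1/2}\ge n^{-1/2}|\xi_i|\max\{1,rp_i\}.
\]
Consequently,
\[
 \gamma(y-r,y+r)\le n\sum_{i=1}^n\frac{p_i}{\max\{1,rp_i\}^2}.
\]
The integral of the right-hand side over $r\in(0,\infty)$ is $2n^2$. The lemma now follows from \eqref{eq:midpoint}.
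\end{proof}

The following converse of Lemma~\ref{lem:test}(ii) is the main step.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:finite} and let $\lambda,t,\mu>0$. Suppose that $u\in W^{1,1}_{\rm loc}(\Rn)$ satisfies
\[
 0\le u\le\lambda,\quad|\{u>0\}|<\infty,\quad|\{u=\lambda\}|\ge t,\quad\int_{\Rn}\Phi(\nabla u)\,\d x\le\mu .
\]
Then $\lambda\le C_0\,\mu^{1/n}\Lambda(\mu/t)$, where $C_0$ depends only on $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:scale}, we may assume that $\mu=1$. Write $\Lambda$ for the number $\Lambda(1/t)$. Implicit constants in this proof depend only on $n$.

\smallskip
\emph{Step 1: Smoothing.}
By \eqref{eq:gauge}, $\int h_1(\nabla u)\le|\{u>0\}|+1$, so $u\in W^{1,1}(\Rn)$. Choose $U\subset\{u=\lambda\}$ with $|U|=t$ and set
\[
 g(y)=\frac1t\int_Uu(x+y)\,\d x .
\]
Then $g\in C^1(\Rn)\cap L^1(\Rn)$ and $g(0)=\lambda$. Jensen's inequality and Fubini's theorem give
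\begin{equation}\label{eq:g}
 \Phi(\nabla g)\le\frac1t\ \text{ everywhere},\qquad\int_{\Rn}\Phi(\nabla g)\,\d y\le1 .
\end{equation}

\smallskip
\emph{Step 2: Choice of the schedule.}
We construct powers of two $s_0\ge s_1\ge\cdots$ and lengths $\delta_i>0$. We put $\tau_0=0$, $\tau_{i+1}=\tau_i+\delta_i$ and $s=s_i$ on $[\tau_i,\tau_{i+1})$. The restriction of $s$ to each $[0,\tau_i)$, $i\ge1$, is a schedule, and we use the notation \eqref{eq:HQ}.

Let $s_0$ be the largest power of two not exceeding $1/t$, and define $\delta_0$ by $\delta_0^n|P_{s_0}|=t/2$. Testing \eqref{eq:Lambda} on a sequence with one nonzero term shows that $\delta_0\le\Lambda$.

Let $i\ge1$ and suppose that $s$ has been defined on $[0,\tau_i)$. Put $E_i=E(\tau_i)$. For $s>0$, let $\delta_i(s)$ be the largest $\delta$ with $\delta P_s\subset E_i$. With $c_0=n^{-n/2}/4$, consider the condition
\begin{equation}\label{eq:rule}
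 s\,|E_i|\ge c_0\max\Bigl\{\frac{\delta_i(s)}{\Lambda},\,2^{-i}\Bigr\}.
\end{equation}
Call $i$ \emph{active} if $\rho(\tau_i)\le18n^2$. If $i$ is active, let $s_i$ be the least power of two satisfying \eqref{eq:rule}. Otherwise, let $s_i=s_{i-1}$. In both cases put $\delta_i=\delta_i(s_i)$.

To justify the construction, we check inductively that $s_{i-1}$ satisfies \eqref{eq:rule} at stage $i$. For $i=1$, we have
\begin{equation}\label{eq:E1}
 n^{-1/2}\delta_0P_{s_0}\subset E_1\subset\delta_0P_{s_0}=K(\tau_1).
\end{equation}
Hence $s_0|E_1|\ge c_0$ and $\delta_1(s_0)\le\delta_0\le\Lambda$, as required. Next, if $E$ is a centred ellipsoid with norm $\|\cdot\|_E$ and $v\neq0$, then $|E|\,\|v\|_E$ is a dimensional constant times $|v|$ times the $(n-1)$-dimensional volume of the projection of $E$ onto $v^\perp$. Since the $E_i$ increase, the quantity
\[
 \frac{|E_i|}{\delta_i(s)}=\max_{v\in P_s}|E_i|\,\|v\|_{E_i}
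\]
is nondecreasing in $i$. So a number which satisfies \eqref{eq:rule} at one stage also satisfies it at the next. The term $2^{-i}$ excludes small $s$, so the least power of two exists. Thus $s_i\le s_{i-1}$, and $s_i$ always satisfies \eqref{eq:rule}. In particular,
\begin{equation}\label{eq:lower}
 \frac{\delta_i}{s_i|E_i|}\le\frac{\Lambda}{c_0}\quad\text{for every $i\ge1$}.
\end{equation}
If $i$ is active, then $s_i/2$ violates \eqref{eq:rule}. Since $\delta_i(s_i/2)\le\delta_i$, we get
\begin{equation}\label{eq:upper}
 s_i|E_i|\le2c_0\Bigl(\frac{\delta_i}{\Lambda}+2^{-i}\Bigr)\quad\text{for active $i$}.
\end{equation}

We need three further properties. First,
\begin{equation}\label{eq:rho}
 \rho(\tau)\le R:=19n^2\quad\text{for $\tau\in[\tau_i,\tau_{i+1}]$, $i\ge1$}.
\end{equation}
Indeed, the index $1$ is active by \eqref{eq:E1}. Let $j\le i$ be the last active index. Then $s=s_j$ on $[\tau_j,\tau_{i+1})$, and \eqref{eq:Qgrow} yields
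\[
 H_\tau=H_{\tau_j}+(\tau-\tau_j)h_{s_j}\le(18n^2+\sqrt n)\,Q_\tau^{1/2}.
\]

Second, $\delta_i^2h_{s_i}^2\le Q_{\tau_i}$, with equality at some $\xi\ne0$. By \eqref{eq:Qgrow}, all eigenvalues of $Q_{\tau_{i+1}}$ relative to $Q_{\tau_i}$ are at least $1$, and one of them is at least $1+1/n$. Hence
\begin{equation}\label{eq:volume}
 |E_{i+1}|\ge(1+1/n)^{1/2}|E_i|\quad\text{for $i\ge1$}.
\end{equation}

Third,
\begin{equation}\label{eq:five}
 Q_{\tau_{i+1}}=Q_{\tau_i}+2\delta_i\int_0^{\tau_i}q_{s(\sigma)}\,\d\sigma+\delta_i^2q_{s_i}\le5Q_{\tau_i}\quad\text{for $i\ge1$}.
\end{equation}
Here the part of the middle term with $\tau_i-\sigma\ge\delta_i$ is at most $Q_{\tau_i}$. The remaining part is at most $2\delta_i^2h_{s_i}^2\le2Q_{\tau_i}$, and the last term is at most $Q_{\tau_i}$.

\smallskip
\emph{Step 3: The total length.}
We show that
\begin{equation}\label{eq:length}
 \sum_{i=0}^\infty\delta_i\lesssim\Lambda .
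\end{equation}
Fix $I\ge1$ and put $T=\tau_{I+1}$. If $i\ge1$ is not active, then \eqref{eq:five} gives $\rho\ge18n^2/\sqrt5>8n^2$ on $[\tau_i,\tau_{i+1}]$. By Lemma~\ref{lem:average}, such intervals fill at most half of $[0,T]$.

Let $\mathcal I$ consist of $0$ and the active indices $i\le I$. Let $a_k$ be the sum of $\delta_i$ over those $i\in\mathcal I$ with $s_i=2^k$. Then $a\in\mathcal A_{1/t}$ and $\sum_ka_k\ge T/2$. If $a_m>0$ and $i$ is the last index in $\mathcal I$ with $s_i=2^m$, then $\sum_{k\ge m}a_kP_{2^k}\subset K(\tau_{i+1})$. Moreover, $s_0|K(\tau_1)|\le1/2$, and for active $i$,
\[
 K(\tau_{i+1})=K(\tau_i)+\delta_iP_{s_i}\subset(18n^2+1)E_i .
\]
By \eqref{eq:Wsupp} and \eqref{eq:upper},
\[
 W(a)\le2\sum_{i\in\mathcal I}s_i|K(\tau_{i+1})|\lesssim1+\frac T\Lambda .
\]
Now \eqref{eq:Lambda} gives $T/\Lambda\lesssim(1+T/\Lambda)^{1/n}$. Since $n\ge2$, this forces $T\lesssim\Lambda$. Letting $I\to\infty$ proves \eqref{eq:length}.

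\smallskip
\emph{Step 4: Steering the ellipsoids.}
Choose an integer $J=J(n)$ with $(1+1/n)^{J/2}\ge(16R)^n$, and put $T_m=\tau_{1+mJ}$ for $m\ge0$. By \eqref{eq:volume}, there is $\xi_m\ne0$ with $Q_{T_{m+1}}(\xi_m)\ge(16R)^2Q_{T_m}(\xi_m)$. By \eqref{eq:rho} and the inequality $Q_\tau\le H_\tau^2$,
\begin{equation}\label{eq:xi}
 H_{T_{m+1}}(\xi_m)\ge16H_{T_m}(\xi_m).
\end{equation}
For $s>0$ and $\xi\in\Rn$, fix $v_s(\xi)\in P_s$ with $\xi\cdot v_s(\xi)=h_s(\xi)$. We define a continuous piecewise affine curve $b$ inductively by $b(T_0)=0$ and
\[
 b'(\tau)=v_{s(\tau)}(\xi_{m-1})\pm\tfrac12v_{s(\tau)}(\xi_m)\quad\text{for $T_m<\tau<T_{m+1}$}.
\]
The first term is omitted if $m=0$, and one sign is used on the whole interval. The two signs give values of $\xi_m\cdot(b(T_{m+1})-b(T_m))$ which differ by $H_{T_{m+1}}(\xi_m)-H_{T_m}(\xi_m)$. Choose the sign giving the larger modulus. After this choice, replace $\xi_m$ by $-\xi_m$ if necessary, so that
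\[
 \xi_m\cdot\bigl(b(T_{m+1})-b(T_m)\bigr)\ge\tfrac12\bigl(H_{T_{m+1}}(\xi_m)-H_{T_m}(\xi_m)\bigr).
\]
On the next interval we then have $\xi_m\cdot b'(\tau)\ge\frac12h_{s(\tau)}(\xi_m)$. Therefore
\begin{equation}\label{eq:advance}
 \xi_m\cdot\bigl(b(\tau)-b(T_m)\bigr)\ge\tfrac12\bigl(H_\tau(\xi_m)-H_{T_m}(\xi_m)\bigr)
 \quad\text{for $T_{m+1}\le\tau\le T_{m+2}$}.
\end{equation}
Also, $b'(\tau)\in\frac32P_{s(\tau)}$, and so $b(\tau)\in\frac32K(\tau)$.

Consider the compact sets
\[
 Z_m=\bigcup_{T_m\le\tau\le T_{m+1}}\bigl(b(\tau)+\tfrac14E(\tau)\bigr).
\]
If $y\in Z_l$ with $l\le m-1$, then $y\in\frac74K(T_m)$, so $\xi_m\cdot y\le\frac74H_{T_m}(\xi_m)$. If $y\in Z_{m+1}$, then \eqref{eq:advance} and \eqref{eq:xi} give, for some $\tau\in[T_{m+1},T_{m+2}]$,
\begin{align*}
 \xi_m\cdot y&\ge-\tfrac32H_{T_m}(\xi_m)+\tfrac12\bigl(H_\tau(\xi_m)-H_{T_m}(\xi_m)\bigr)-\tfrac14H_\tau(\xi_m)\\
 &=\tfrac14H_\tau(\xi_m)-2H_{T_m}(\xi_m)\ge2H_{T_m}(\xi_m).
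\end{align*}
Thus $Z_l\cap Z_m=\emptyset$ whenever $|l-m|\ge2$, and
\begin{equation}\label{eq:overlap}
 \sum_m\chi_{Z_m}\le2 .
\end{equation}

\smallskip
\emph{Step 5: Transport of the averages.}
On $[\tau_1,\sup_i\tau_i)$, the matrix $Q_\tau$ is positive definite and of class $C^1$, with $Q_\tau'=2\int_0^\tau q_{s(\sigma)}\,\d\sigma$. Let $M_\tau$ solve the linear equation
\[
 M_\tau'=\tfrac12Q_\tau'Q_\tau^{-1}M_\tau,\qquad M_{\tau_1}=Q_{\tau_1}^{1/2},
\]
where the initial value is the matrix square root. Both $M_\tau M_\tau^{\mathsf T}$ and $Q_\tau$ solve $Y'=\frac12(Q'Q^{-1}Y+YQ^{-1}Q')$ with the same initial value, so they coincide. Hence $M_\tau$ maps the Euclidean unit ball $\mathbb B$ onto $E(\tau)$.

Let $z\in\mathbb B$ and $\eta=Q_\tau^{-1}M_\tau z$. Then $Q_\tau(\eta)=|z|^2\le1$. The Cauchy--Schwarz inequality, \eqref{eq:john} and \eqref{eq:rho} give, for every $\xi$,
\begin{align*}
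 |\xi\cdot M_\tau'z|=\Bigl|\int_0^\tau\xi\cdot q_{s(\sigma)}\eta\,\d\sigma\Bigr|
 &\le\int_0^\tau h_{s(\sigma)}(\xi)\,h_{s(\sigma)}(\eta)\,\d\sigma\\
 &\le h_{s(\tau)}(\xi)H_\tau(\eta)\le R\,h_{s(\tau)}(\xi).
\end{align*}
So the curves $y_z(\tau)=b(\tau)+\frac14M_\tau z$ satisfy $|\xi\cdot y_z'(\tau)|\lesssim h_{s(\tau)}(\xi)$.

Let $G(\tau)=|\mathbb B|^{-1}\int_{\mathbb B}g(y_z(\tau))\,\d z$. This is the mean of $g$ over $b(\tau)+\frac14E(\tau)$. Suppose that $\tau\in(\tau_i,\tau_{i+1})\subset[T_m,T_{m+1}]$. By \eqref{eq:gauge},
\[
 |G'(\tau)|\lesssim\int_{\mathbb B}h_{s_i}\bigl(\nabla g(y_z(\tau))\bigr)\,\d z
 \lesssim1+\frac{1}{s_i|E_i|}\int_{Z_m}\Phi(\nabla g)\,\d y .
\]
Integrating and using \eqref{eq:lower}, we obtain
\[
 |G(\tau_{i+1})-G(\tau_i)|\lesssim\delta_i+\Lambda\int_{Z_m}\Phi(\nabla g)\,\d y .
\]
Each $m$ corresponds to $J$ indices $i$. Hence \eqref{eq:length}, \eqref{eq:overlap} and \eqref{eq:g} imply that
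\[
 \sum_{i\ge1}|G(\tau_{i+1})-G(\tau_i)|\lesssim\Lambda .
\]
Since $g\in L^1(\Rn)$ and $|E_i|\to\infty$, we have $G(\tau_i)\to0$. Thus $G(\tau_1)\lesssim\Lambda$.

Finally, $\Phi(\nabla g)\le1/t<2s_0$, so $h_{s_0}(\nabla g)\le2$ everywhere. Therefore $g\ge\lambda-2\delta_0$ on $\delta_0P_{s_0}$, and this set contains $b(\tau_1)+\frac14E_1$. We conclude that $\lambda\le G(\tau_1)+2\delta_0\lesssim\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Condition (i) is condition (ii) for $\mu=1$, and \eqref{eq:scale} reduces every $\mu>0$ to this case. Condition (iii) says that $\Lambda\le C_3B^{-1}$, so it is equivalent to (iv) by \eqref{eq:inverse}.

Assume (i). Let $0<\lambda<2^{-n-1}\Lambda(r)$ and take $u$ from Lemma~\ref{lem:test}(ii). Then
\[
 \frac1rB\Bigl(\frac{\lambda}{C_1}\Bigr)\le\int_{\Rn}B\Bigl(\frac{u}{C_1}\Bigr)\d x\le1,
\]
so $\lambda\le C_1B^{-1}(r)$. This proves (iii) with $C_3=2^{n+1}C_1$.

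Assume (iii); then \eqref{eq:finite} holds. Let $u\in V^{1,\Phi}(\Rn)$ satisfy $\int\Phi(\nabla u)\le1$. For $j\in\Z$, put
\[
 u_j=\min\{(|u|-2^j)_+,2^j\},\qquad\mu_j=\int_{\Rn}\Phi(\nabla u_j)\,\d x,\qquad t_j=|\{|u|\ge2^{j+1}\}| .
\]
Since $\Phi$ is even and $\Phi(0)=0$, we have $\sum_j\mu_j\le1$. Suppose that $t_j>0$. Then $\mu_j>0$, since otherwise Proposition~\ref{prop:main} with $\mu\to0$ would give $2^j\le0$. The same proposition yields
\begin{equation}\label{eq:levels}
 2^j\le C_0\,\mu_j^{1/n}\Lambda(\mu_j/t_j).
\end{equation}
By (iii), the right-hand side is at most $C_0C_3B^{-1}(\mu_j/t_j)$. Hence
\[
 \int_{\Rn}B\Bigl(\frac{|u|}{4C_0C_3}\Bigr)\d x
 \le\sum_{j:\,t_j>0}t_j\,B\Bigl(\frac{2^j}{C_0C_3}\Bigr)\le\sum_j\mu_j\le1,
\]
which is (i) with $C_1=4C_0C_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
If \eqref{eq:finite} holds, then $B=\Phi_*$ satisfies condition (iv) of Theorem~\ref{thm:red} with $C_4=1$, which gives \eqref{eq:opt}. If any Young function $B$ satisfies \eqref{eq:sob}, then the same theorem shows that \eqref{eq:finite} holds and that $\Phi_*$ dominates $B$. Thus $L^{\Phi_*}(\Rn)\to L^B(\Rn)$.
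\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Since $W(a)\ge\sum_m2^ma_m^n|P_{2^m}|$, H\"older's inequality gives $\Lambda\le\Lambda_\circ$.

Assume \eqref{eq:delta2}. By convexity,
\[
 \Phi\bigl((1+\tfrac1c)\xi\bigr)\le(1-\tfrac1c)\Phi(\xi)+\tfrac1c\Phi(2\xi)\le2\Phi(\xi).
\]
Hence $P_{2s}\subset\kappa^2P_s$, where $\kappa=(1+1/c)^{-1/2}<1$. Put $w_k=(2^k|P_{2^k}|)^{-1/(n-1)}$ and fix a finite nonempty set $F\subset\{k:2^k\le r\}$. Let $F'$ consist of those $k\in F$ for which $w_i\kappa^i\le w_k\kappa^k$ whenever $i\in F$ and $i\ge k$. Given $k\in F$, an index $i\in F$, $i\ge k$, which maximises $w_i\kappa^i$ belongs to $F'$ and satisfies $w_k\le\kappa^{i-k}w_i$. Therefore
\[
 S:=\sum_{i\in F'}w_i\ge(1-\kappa)\sum_{k\in F}w_k .
\]
Let $a_k=w_k$ for $k\in F'$ and $a_k=0$ otherwise. For $m\in F'$,
\[
 \sum_{k\ge m}a_kP_{2^k}\subset\sum_{k\ge m}w_m\kappa^{m-k}\kappa^{2(k-m)}P_{2^m}\subset\frac{w_m}{1-\kappa}P_{2^m}.
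\]
By \eqref{eq:Wsupp}, $W(a)\lesssim\sum_{m\in F'}2^mw_m^n|P_{2^m}|=S$. So \eqref{eq:Lambda} gives $S^{1/n'}\lesssim\Lambda(r)$. Taking the supremum over $F$, we obtain $\Lambda_\circ(r)\lesssim\Lambda(r)$. The last assertion follows from \eqref{eq:circ}, \eqref{eq:inverse} and Theorem~\ref{thm:opt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Assume \eqref{eq:finite} and \eqref{eq:Xcond}, and let $u\in V^{1,\Phi}(\Rn)$ satisfy $\int\Phi(\nabla u)\le1$. Define $\mu_j$ and $t_j$ as in the proof of Theorem~\ref{thm:red}. The derivation of \eqref{eq:levels} used only \eqref{eq:finite}. Hence
\[
 u^*\le\sup_{j:\,t_j>0}2^{j+2}\chi_{(0,t_j)}\le4C_0\sup_{j:\,t_j>0}\mu_j^{1/n}\Lambda(\mu_j/t_j)\chi_{(0,t_j)} .
\]
The Fatou property gives $\|u\|_{X(\Rn)}\le4C_0C'$.

Conversely, assume \eqref{eq:X}. Lemma~\ref{lem:test}(ii) with $r=1$ shows that $\Lambda(1)\|\chi_{(0,1)}\|_{X(0,\infty)}\le2^{n+1}C$, so \eqref{eq:finite} holds. Let $t_j$ and $\mu_j$ be as in \eqref{eq:Xcond}. By Lemma~\ref{lem:test}(ii) with $r=\mu_j/t_j$ and by \eqref{eq:scale}, there are compactly supported Lipschitz functions $u_j\ge0$ such that $\int\Phi(\nabla u_j)\le\mu_j$ and
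\[
 \bigl|\{u_j\ge2^{-n-2}\mu_j^{1/n}\Lambda(\mu_j/t_j)\}\bigr|\ge t_j .
\]
Translate them so that their supports are disjoint, and let $u$ be their sum. Then $\int\Phi(\nabla u)\le1$, and $2^{n+2}u^*$ majorises the function in \eqref{eq:Xcond}. Thus \eqref{eq:Xcond} holds with $C'=2^{n+2}C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bdd}]
(i) Apply Theorem~\ref{thm:red} to the Young function that equals $0$ on $[0,1]$ and $\infty$ elsewhere. For this function, $B^{-1}\equiv1$.

(ii) Let $a$ be supported in $\{k\ge0\}$, with $W(a)=1$. The term $m=0$ in \eqref{eq:W} shows that the function from Lemma~\ref{lem:test}(i) is supported in a set of measure at most one. So the first inequality in \eqref{eq:bdd} implies the second.

For the converse, let $\Psi=\max\{\Phi,h_1\}$. This is an $n$-dimensional Young function. Its sublevel sets are $D_s$ for $s\ge1$ and $sD_1$ for $s<1$. On sequences supported in $\{k\ge0\}$, the functionals \eqref{eq:W} of $\Phi$ and $\Psi$ coincide. On sequences supported in $\{k<0\}$, the second inequality in \eqref{eq:bdd} holds for $\Psi$ by Theorem~\ref{thm:comp}, since the corresponding terms of the series in \eqref{eq:circ} are a constant multiple of $2^k$. Splitting a sequence into these two parts, we see that $\Psi$ satisfies the condition in (i). Now let $|\{u\ne0\}|\le1$ and $\int\Phi(\nabla u)\le1$. By \eqref{eq:gauge}, $\Psi\le\Phi+1$, and so $\int\Psi(\nabla u)\le2$. Hence $\|\nabla u\|_{L^\Psi(\Rn)}\le2$, and (i) applied to $\Psi$ bounds $\|u\|_{L^\infty(\Rn)}$ independently of $u$.
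\end{proof}

\end{document}
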